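\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\La}{\Lambda}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title{Koszul configurations of points via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's incidence criterion \cite{P} for the
coordinate ring of a finite subset of $\PP^n$ to have a Koszul filtration. The
filtration is given by one formula, and its axioms are checked by Lagrange
interpolation on a linearly independent set. The argument works over any field
and needs no information about the Hilbert function of the points.
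\end{abstract}
\maketitle

\bigskip
\centerline{\sc Introduction}
\medskip

The purpose of this note is to simplify the proof of a Koszulness criterion for
point configurations due to Polishchuk. A finite set $S\subset\PP^n$ is called
{\it Koszul} if the ground field has a linear free resolution over its
homogeneous coordinate ring $A_S$. Kempf \cite{K} proved this property for at most
$2n$ points in general linear position. Conca, Trung and Valla \cite{CTV}
introduced {\it Koszul filtrations} and used them to strengthen Kempf's theorem,
and Conca, Rossi and Valla \cite{CRV} obtained a quadratic Gr\"obner basis under the
same hypothesis. Polishchuk's criterion allows points in special position, and it
covers configurations with as many as $1+n+\lfloor n^2/4\rfloor$ points.

Let us call $X\subset S$ a {\it flat} if $X=S\cap\spn(X)$, where $\spn(X)\subset\PP^n$
is the linear span of $X$. In other words, flats are the linear sections of $S$,
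including the empty one.

\begin{thm}[\cite{P}, Thm.~0.1]\label{mainthm}
Let $S\subset\PP^n$ be a finite set and let $\La$ be a collection of at least two
flats of $S$. Suppose that

\noindent
$(\ast)$ each $T\in\La\setminus\{S\}$ is disjoint from some nonempty linearly
independent $I\in\La$ with $T\cup I\in\La$.

Then $A_S$ has a Koszul filtration. In particular, $S$ is Koszul.
\end{thm}

To recover Kempf's theorem (for $|S|\ge 2$), split $S$ into nonempty parts $S_1,S_2$
of at most $n$ points each and take $\La=\{S_1,S_2,S\}$.

The only earlier proof of Theorem \ref{mainthm} known to us is the original one. It
builds a filtration out of the vanishing ideals $J_T\subset A_S$ of flats, after four
preparatory steps.
\begin{enumerate}
\item[(i)] The collection $\La$ is replaced by a maximal one satisfying $(\ast)$, which
is then shown to satisfy a finer condition.
\item[(ii)] An induction on codimension shows that products of two linear forms, one
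of them vanishing on $T\in\La$, span all functions on $S\setminus T$.
\item[(iii)] It is deduced that $S$ imposes independent conditions on quadrics.
\item[(iv)] The ring $A_S$ and the ideals $J_T$ are computed in every degree, and the
$J_T$ are found to be generated by linear forms. This is what gives cyclicity of
the successive quotients.
\end{enumerate}

Two observations make these steps unnecessary. First, no maximal collection is
needed: one can simply take all flats $X$ such that $X\cup I\in\La$ for some linearly
independent $I\in\La$. Second, for consecutive flats $X\subset Y$, cyclicity of
$J_X/J_Y$ is a division problem on the set $Y\setminus X$. It involves neither $\La$
nor the points outside $Y$, and when $Y\setminus X$ is linearly independent it is
solved by an interpolation formula. Thus cyclicity is proved first, and generation by
linear forms follows from it at once.

The use of the ideals $J_X$, the passage from $X$ to $S\cap\spn(X\cup\{p\})$, and the
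shape of the identities \eqref{step} below are taken from \cite{P}. The degree two
case of our interpolation also occurs there, inside step (ii). Our contribution is
the explicit family and the direct proof of \eqref{step}. No result of \cite{P} is
assumed.

Section \ref{gen-sec} recalls the definition of a Koszul filtration and the standard
reason why it implies Koszulness. Section \ref{main-sec} contains the proof of
Theorem \ref{mainthm}, followed by remarks that include a converse.

\medskip
\noindent
{\it Conventions}. The ground field $k$ is arbitrary and all points are
$k$-rational. Algebras are commutative, graded, and generated over $A_0=k$ by finitely
many elements of degree $1$; we write $A_+=\bigoplus_{d>0}A_d$. The symbol $\subset$
allows equality.

\section{Koszul filtrations and Koszulness}\label{gen-sec}

Everything in this section is from \cite{CTV}. We include the usual proof so that
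the note is self-contained.

\begin{defi}
A family $\JJ$ of ideals of an algebra $A$ is a {\it Koszul filtration} if
\begin{enumerate}
\item[(F1)] every $J\in\JJ$ is generated by linear forms;
\item[(F2)] $0$ and $A_+$ belong to $\JJ$;
\item[(F3)] for every nonzero $J\in\JJ$ there is $J'\in\JJ$ such that $J'\subsetneq J$,
the module $J/J'$ is cyclic, and $(J':J)\in\JJ$.
\end{enumerate}
\end{defi}

\begin{prop}[\cite{CTV}, Prop.~1.2]\label{filt-prop}
If $\JJ$ is a Koszul filtration of $A$, then $\Tor_i^A(k,A/J)_j=0$ for all $J\in\JJ$
and $j\neq i$. In particular, taking $J=A_+$, the algebra $A$ is Koszul.
\end{prop}

\begin{proof}
Use induction on $i$ and, for fixed $i$, on $\dim(J\cap A_1)$. The cases $i=0$ and
$J=0$ are clear. Otherwise take $J'$ as in (F3) and put $J''=(J':J)$. By (F1) the
kernel $J/J'$ of $A/J'\to A/J$ is isomorphic to $(A/J'')(-1)$, so the sequence
$$\Tor_i^A(k,A/J')_j\to\Tor_i^A(k,A/J)_j\to\Tor_{i-1}^A(k,A/J'')_{j-1}$$
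is exact. For $j\ne i$ both outer terms vanish by induction.
\end{proof}

\section{Filtrations for configurations of points}\label{main-sec}

Put $A=A_S$. Fix a coordinate vector for each point of $S$, so that homogeneous
elements of $A$ have values at these points. For $X\subset S$ let $J_X\subset A$ be the
ideal spanned by the forms of positive degree vanishing on $X$. Thus $J_S=0$ and
$J_\emptyset=A_+$.

By Proposition \ref{filt-prop}, Theorem \ref{mainthm} is contained in the following
explicit statement.

\begin{thm}\label{explicit-thm}
Let $\La$ be as in Theorem \ref{mainthm}, and set
$$\Phi=\{\text{flats }X \mid X\cup I\in\La
\text{ for some linearly independent }I\in\La\}.$$
Then $\{J_X\mid X\in\Phi\}$ is a Koszul filtration of $A$.
\end{thm}

The only algebra we need is the next lemma, which holds for every finite set $S$.

\begin{lem}\label{div-lem}
Let $X$ be a flat and let $p\in S\setminus X$. Put $Y=S\cap\spn(X\cup\{p\})$ and
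$D=Y\setminus X$. If $D$ is linearly independent, then there is a linear form
$v\notin J_Y$ such that
\begin{equation}\label{step}
J_X=J_Y+Av,\qquad (J_Y:v)=J_D.
\end{equation}
\end{lem}

\begin{proof}
Since $X$ is a flat, $D$ is disjoint from $\spn(X)$. Choose a linear form $v$
vanishing on $X$ but not at $p$. Its zero locus in $\spn(X\cup\{p\})$ is exactly
$\spn(X)$, so $v$ has no zeros on $D$. Hence for a form $g$, the product $gv$ vanishes
on $Y$ if and only if $g$ vanishes on the nonempty set $D$. This is the second
equality.

Clearly $J_Y+Av\subset J_X$. Conversely, let $f\in J_X$ be a form of degree $d\ge1$. If
$d=1$, then the linear form $f-\frac{f(p)}{v(p)}v$ vanishes on $X\cup\{p\}$, hence on
$Y$. If $d\ge 2$, use the linear independence of $D$ to choose, for each $q\in D$, a
linear form $\ell_q$ equal to $1$ at $q$ and to $0$ on $D\setminus\{q\}$. Then
$$f-v\sum_{q\in D}\frac{f(q)}{v(q)}\,\ell_q^{\,d-1}$$
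vanishes on $X$ and on $D$, hence on $Y$. In both cases $f\in J_Y+Av$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit-thm}]
Every subset $D$ of a linearly independent $I\in\La$ lies in $\Phi$, because
$S\cap\spn(D)=I\cap\spn(D)=D$ and $D\cup I=I\in\La$. Such an $I$ exists by $(\ast)$,
since $|\La|>1$. In particular, $\emptyset\in\Phi$.

Let $X\in\Phi$, $X\neq S$, and take a linearly independent $I\in\La$ with
$X\cup I\in\La$. We may assume that $I\not\subset X$: otherwise $X\in\La$, and $(\ast)$
applied to $X$ supplies a new $I$ with this property. Pick $p\in I\setminus X$ and
define $Y$ and $D$ as in Lemma \ref{div-lem}. Since $X\cup I$ is a flat, we have
$X\subsetneq Y\subset X\cup I$. Therefore
$$Y\cup I=X\cup I\in\La,\qquad D\subset I.$$
So $Y$ and $D$ belong to $\Phi$, and $D$ is linearly independent. By Lemma
\ref{div-lem}, the module $J_X/J_Y$ is nonzero and generated by one linear form, and
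$(J_Y:J_X)=J_D$. This proves (F3).

Repeating the step $X\mapsto Y$, we reach $S$ from any $X\in\Phi$. Hence $S\in\Phi$,
and $J_X$ is generated by the linear forms $v$ met on the way. This gives (F1) and,
since $\emptyset\in\Phi$, also (F2).
\end{proof}

\noindent{\bf Final remarks.}

\medskip
\noindent
{\bf 1.} The facts about quadrics in steps (ii) and (iii) of the original proof
(\cite{P}, Lemma 2.2) were not used above, but they can be read off from the
construction. At each step $X\mapsto Y$, the quadric $v\ell_q$ is nonzero at $q\in D$
and vanishes on $Y\setminus\{q\}$. Follow the steps from a given $T\in\Phi$ up to $S$,
and list the points of $S\setminus T$ in the order in which they appear. The values of
the quadrics $v\ell_q$ at these points form an invertible triangular matrix, and
every $v$ involved vanishes on $T$. This is (ii), and the case $T=\emptyset$ is (iii).

\medskip
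\noindent
{\bf 2.} The division in Lemma \ref{div-lem} can also be run backwards. This
identifies the configurations to which Theorem \ref{mainthm} applies.

\begin{prop}
A nonempty finite set $S\subset\PP^n$ has a collection $\La$ as in Theorem
\ref{mainthm} if and only if $S$ imposes independent conditions on quadrics and $A_S$
has a Koszul filtration consisting of ideals of the form $J_X$, $X\subset S$.
\end{prop}

\begin{proof}
The ``only if'' part follows from Theorem \ref{explicit-thm} and Remark 1. Conversely,
let $\JJ$ be such a filtration and put $\La=\{X\subset S\mid J_X\in\JJ\}$. Every
$X\subset S$ is the zero set of $J_X$ in $S$. So $\La$ consists of flats by (F1), and it
contains $\emptyset$ and $S$ by (F2).

Let $X\in\La\setminus\{S\}$. By (F1) and (F3) we have $J_X=J_Y+Av$ and $(J_Y:v)\in\JJ$
for some linear form $v$ and some $Y\in\La$ with $X\subsetneq Y$. The zero set of $v$ in
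$Y$ is then $X$. Hence $(J_Y:v)=J_D$ for $D=Y\setminus X$, and so $D\in\La$. For
$q\in D$ choose a quadric $f$ vanishing on $S\setminus\{q\}$ but not at $q$. As
$f\in J_X$, we have $f\equiv v\ell \pmod{J_Y}$ for a linear form $\ell$. This form
vanishes on $D\setminus\{q\}$ but not at $q$. Thus $D$ is linearly independent, and
$(\ast)$ holds for $X$ with $I=D$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{CRV} A.~Conca, M.~E.~Rossi, G.~Valla,
{\it Gr\"obner flags and Gorenstein algebras},
Compositio Math. 129 (2001), 95--121.
\bibitem{CTV} A.~Conca, N.~V.~Trung, G.~Valla,
{\it Koszul property for points in projective spaces},
Math. Scand. 89 (2001), 201--216.
\bibitem{K} G.~Kempf, {\it Syzygies for points in projective space},
J. Algebra 145 (1992), 219--223.
\bibitem{P} A.~Polishchuk, {\it Koszul configurations of points in projective spaces},
J. Algebra 298 (2006), 273--283. Statement numbers refer to arXiv:math/0412441.
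\end{thebibliography}

\end{document}
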